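# A Short Proof that Edge-Balancing Dynamics Converge to Balanced Outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

In a bargaining game on an exchange network, a *balanced outcome* is a stable outcome in which each matched pair shares its surplus equally. Azar, Birnbaum, Celis, Devanur and Peres [1] proved that if a matching supports such an outcome, then rebalancing its edges one at a time converges to one, from any initial state and in any order that starves no edge. We give a short, self-contained proof of this theorem. Their analysis of fixed points through alternating paths, blossoms and fractional matchings is replaced by the choice of one extremal vertex. Convergence follows by pairing the terms of a sum.

## 1 Introduction

An exchange network describes a market in which only certain pairs of players can trade, and each player trades at most once. The players are the vertices of a graph, and the weight of an edge is the value that its endpoints can divide. An outcome is a matching together with a division of each matched edge. It is *stable* if no two players would both profit by leaving their partners for each other. It is *balanced*, in the sense of Rochford [14] and of Cook and Yamagishi [5], if in addition any two partners exceed their best alternatives by the same amount.

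Kleinberg and Tardos [11] showed how to compute balanced outcomes, and asked whether players could reach them by local adjustments. Azar et al. [1] studied the *edge-balancing dynamics*, in which the matching $M$ is fixed and one pair at a time moves as near to balance as non-negative payoffs allow. They proved that *the dynamics converge to a balanced outcome as long as $M$ supports one*. We reprove this in full generality.

Most of the work in [1] goes into showing that a fixed point is balanced. An exploration of the graph produces one of six types of subgraph, which are then ruled out or used to build a fractional matching heavier than $M$. Pairs held back by the non-negativity constraint need a separate eight-part induction. Linear programming duality connects all this to the hypothesis.

We use the hypothesis directly. It supplies a stable allocation $\mathbf y$, which we compare with the fixed point $\mathbf x$. Among the endpoints of edges that are unstable under $\mathbf x$, take a player $u$ for whom $y_u-x_u$ is largest. The best alternative of $u$'s partner is then another such player, with a larger difference. So there are no unstable edges.

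For convergence, we record for each set of players the most that one of its members could gain by deviating, and we add these numbers. When a payment to $u$ raises the number of a set $A$, it lowers that of $A\cup\{u\}$ by at least as much. Neither argument relies on an outside result.

**Other Related Work**

Convergence of bilateral transfers in cooperative games goes back to Stearns [15], whose proof was simplified by Faigle, Kern and Kuipers [9]. Bateni et al. [2] identified balanced outcomes with the intersection of the core and the prekernel. They used these transfer schemes to obtain local dynamics, and noted that the analysis is essentially that of [1]. Their identification concerns stable outcomes, so it does not by itself exclude unstable fixed points.

Our potential comes from this line of work. It is the geometrically weighted sum of sorted values used in [1], applied to one value per player. Writing it as a sum over sets removes the sorting, and with it the need to control how a step changes the ranks.

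The closest classical relative of the fixed point theorem is Driessen's result [8] that the kernel of an assignment game lies in its core. There the graph is bipartite, and the kernel imposes a condition on every pair of players, matched or not. Comparing two payoff vectors across matched pairs is familiar from Demange and Gale [6]. Looking at a vertex where a difference is largest is the maximum principle, as used for Richman games [12] and tug-of-war [13]. Celis, Devanur and Peres [4] connected such games to edge balancing in order to bound its rate of convergence.

Bayati et al. [3] and Kanoria [10] used theorems on non-expansive maps to prove fast convergence of damped bargaining processes. The process considered here has no damping.

**Future Directions**

For a graph with $n$ vertices and $m$ edges, our bound on the total movement of the dynamics has a factor $2^n$ where the argument of [1] has $2^{n+m}$. This is still exponential. Polynomial rates are known for special classes of graphs [4, 7], and it would be interesting to obtain one for all graphs by an argument as short as ours.

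## 2 The Edge-Balancing Dynamics

Let $G=(V,E)$ be a simple graph on $n$ vertices with real weights $w_{uv}\in[0,W]$, and let $M$ be a matching. An *allocation on $M$* is a vector $\mathbf x\in\mathbb R_+^V$ that vanishes at unmatched vertices and has $x_u+x_v=w_{uv}$ for all $uv\in M$. The *alternative* of a vertex $a$ and the *surplus* of a matched edge $uv$ are

$$\alpha_a=\max\big(\{0\}\cup\{w_{ab}-x_b: ab\in E\setminus M\}\big),\qquad s_{uv}=w_{uv}-\alpha_u-\alpha_v .$$

The allocation is *stable* if $x_a+x_b\ge w_{ab}$ for all $ab\in E\setminus M$. It is *balanced* if it is stable and $x_u=\alpha_u+s_{uv}/2$ at each end $u$ of each $uv\in M$.

---

**Edge-Balancing Dynamics**

Start from any allocation $\mathbf x$ on $M$, and repeat:

1. Choose an edge $uv\in M$.
2. Set $x_u$ to the point of $[0,w_{uv}]$ nearest to $\alpha_u+s_{uv}/2$.
3. Set $x_v$ to $w_{uv}-x_u$.

---

A *fixed point* is an allocation that no step changes. In [1], an edge whose step would change nothing is passed over when it is considered. We count this as an idle step.

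The result of [1] is contained in the following two theorems.

**Theorem 1.** *If there is a stable allocation on $M$, and in particular if there is a balanced one, then every fixed point is balanced.*

**Theorem 2.** *For every matching, initial allocation and order of edges, the allocations converge. If every edge of $M$ is chosen infinitely often, the limit is a fixed point.*

Both proofs use the *gain* $g_a=\alpha_a-x_a$ of a vertex $a$. Explicitly,

$$g_a=\max\big(\{-x_a\}\cup\{w_{ab}-x_a-x_b: ab\in E\setminus M\}\big). \tag{1}$$

Thus $\mathbf x$ is stable exactly when no gain is positive. For $uv\in M$ we have $s_{uv}=-g_u-g_v$, and so

$$\alpha_u+\frac{s_{uv}}2=x_u+\frac{g_u-g_v}{2}.$$

This has two consequences. First, a stable allocation is balanced exactly when partners have equal gains. Second, if the ends of $uv\in M$ are named so that $g_u\ge g_v$, then a step on $uv$ is a payment from $v$ to $u$ of

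$$\varepsilon=\min\Big\{\frac{g_u-g_v}{2},\;x_v\Big\}. \tag{2}$$

## 3 Fixed Points are Balanced

*Proof of Theorem 1.* Let $\mathbf x$ be a fixed point, with gains $g_a$. Every payment (2) is zero, so

$$\text{if } uv\in M \text{ and } g_u>g_v, \text{ then } x_v=0. \tag{3}$$

Let $\mathbf y$ be a stable allocation on $M$, and put $\mathbf d=\mathbf y-\mathbf x$. Then $\mathbf d$ is zero at unmatched vertices and takes opposite values at partners. Let $U=\{a: g_a>0\}$. We claim that

$$\text{for each } a\in U \text{ there is } b\in U \text{ with } g_b\ge g_a \text{ and } d_a+d_b>0. \tag{4}$$

Indeed, since $-x_a\le0$, we have $g_a=w_{ab}-x_a-x_b$ for some $ab\in E\setminus M$. This quantity is at most $g_b$ by (1), and it is at most $d_a+d_b$ because $w_{ab}\le y_a+y_b$.

Suppose that $U$ is not empty, and choose $u\in U$ with $d_u$ largest. By (4), $d_u>0$. Hence $u$ has a partner $v$, and $d_v=-d_u<0$, which gives $x_v>y_v\ge0$. By (3), $g_v\ge g_u$, so $v\in U$. Applying (4) to $v$ gives $b\in U$ with
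$$d_b>-d_v=d_u,$$
contrary to the choice of $u$. Therefore $U$ is empty and $\mathbf x$ is stable.

Finally, if some $uv\in M$ had $g_u>g_v$, then (3) would give $x_v=0$, and so $g_u>g_v=\alpha_v\ge0$. This is impossible because $U$ is empty. Partners therefore have equal gains, and $\mathbf x$ is balanced. □

The same idea gives an approximate version. It is not needed for either theorem, and we prove it in Appendix A.

**Proposition 3.** *Suppose that there is a stable allocation on $M$, and let $\eta\ge0$. If an allocation $\mathbf x$ on $M$ has $|g_u-g_v|\le\eta$ for all $uv\in M$, then $x_a+x_b\ge w_{ab}-|M|\eta$ for all $ab\in E$.*

The corresponding bound in [1, Proposition 6] is $n\eta$.

## 4 Convergence

For a non-empty set $A\subseteq V$, let $g_A=\max_{a\in A}g_a$. Define

$$\Phi(\mathbf x)=\sum_{\emptyset\ne A\subseteq V}g_A .$$

**Lemma 4.** *A step with payment $\varepsilon$ lowers $\Phi$ by at least $\varepsilon$.*

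*Proof.* Let $v$ pay $\varepsilon$ to $u$, and use primes for values after the step. Each $g_A$ is a maximum of terms of the kind listed in (1). No term involves both $x_u$ and $x_v$, since $uv\in M$. So the terms of $g_u$ fall by $\varepsilon$, the terms of $g_v$ rise by $\varepsilon$, and no other term changes. By (2),
$$g'_v=g_v+\varepsilon\le g_u-\varepsilon=g'_u .$$

The summand of $\Phi$ indexed by $\{u\}$ falls by $\varepsilon$. The other summands form pairs $g_A+g_{A\cup\{u\}}$ with $\emptyset\neq A\subseteq V\setminus\{u\}$, and it suffices to show that no pair rises.

- If $g_A$ does not rise, then neither does $g_{A\cup\{u\}}=\max\{g_A,g_u\}$.

- If $g_A$ rises, then a term attaining $g'_A$ has risen, so it is a term of $g_v$. Hence $g'_A\le g_A+\varepsilon$ and
$$g_A<g'_A\le g'_v\le g'_u\le g_u .$$
Thus $u$ attains the maximum over $A\cup\{u\}$ both before and after the step. That maximum falls by $\varepsilon$, which offsets the rise in $g_A$. □

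*Proof of Theorem 2.* Let $\mathbf x^0,\mathbf x^1,\dots$ be the successive allocations. Gains lie in $[-W,W]$, so $|\Phi|\le 2^nW$. The payment at step $t$ is $\|\mathbf x^{t+1}-\mathbf x^t\|_\infty$, and Lemma 4 gives

$$\sum_{t\ge0}\|\mathbf x^{t+1}-\mathbf x^t\|_\infty\le 2^{n+1}W .$$

Hence $\mathbf x^t$ converges to an allocation $\mathbf z$.

For $e\in M$, let $T_e$ be the map that performs a step on $e$. It is continuous. If $e$ is chosen infinitely often, then $\mathbf x^{t+1}=T_e(\mathbf x^t)$ for infinitely many $t$, and taking the limit along these times gives $\mathbf z=T_e(\mathbf z)$. When this holds for every $e\in M$, the limit is a fixed point. □

Since Theorem 1 assumes only a stable allocation, the two theorems also reprove the fact [11, 14] that a matching which supports a stable outcome supports a balanced one.

## References

[1] Y. Azar, B. Birnbaum, L. E. Celis, N. R. Devanur, and Y. Peres. Convergence of local dynamics to balanced outcomes in exchange networks. In *FOCS*, 2009. arXiv:0907.4356.

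[2] M. Bateni, M. Hajiaghayi, N. Immorlica, and H. Mahini. The cooperative game theory foundations of network bargaining games. In *ICALP*, 2010. arXiv:1004.4317.

[3] M. Bayati, C. Borgs, J. Chayes, Y. Kanoria, and A. Montanari. Bargaining dynamics in exchange networks. *Journal of Economic Theory*, 156, 2015. arXiv:1004.2079.

[4] L. E. Celis, N. R. Devanur, and Y. Peres. Local dynamics in bargaining networks via random-turn games. In *WINE*, 2010.

[5] K. S. Cook and T. Yamagishi. Power in exchange networks: A power-dependence formulation. *Social Networks*, 14:245–265, 1992.

[6] G. Demange and D. Gale. The strategy structure of two-sided matching markets. *Econometrica*, 53:873–888, 1985.

[7] M. Draief and M. Vojnović. Bargaining dynamics in exchange networks. Technical Report MSR-TR-2010-122, Microsoft Research, 2010.

[8] T. S. H. Driessen. A note on the inclusion of the kernel in the core of the bilateral assignment game. *International Journal of Game Theory*, 27:301–303, 1998.

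[9] U. Faigle, W. Kern, and J. Kuipers. On the computation of the nucleolus of a cooperative game. *International Journal of Game Theory*, 30:79–98, 2001.

[10] Y. Kanoria. An FPTAS for bargaining networks with unequal bargaining powers. In *WINE*, 2010. arXiv:1008.0212.

[11] J. Kleinberg and É. Tardos. Balanced outcomes in social exchange networks. In *STOC*, 2008.

[12] A. J. Lazarus, D. E. Loeb, J. G. Propp, W. R. Stromquist, and D. H. Ullman. Combinatorial games under auction play. *Games and Economic Behavior*, 27:229–264, 1999.

[13] Y. Peres, O. Schramm, S. Sheffield, and D. B. Wilson. Tug-of-war and the infinity Laplacian. *Journal of the American Mathematical Society*, 22:167–210, 2009.

[14] S. C. Rochford. Symmetrically pairwise-bargained allocations in an assignment market. *Journal of Economic Theory*, 34:262–281, 1984.

[15] R. E. Stearns. Convergent transfer schemes for $N$-person games. *Transactions of the American Mathematical Society*, 134:449–459, 1968.

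## A Proof of Proposition 3

Let $\mathbf y$ be a stable allocation on $M$, and put $\mathbf d=\mathbf y-\mathbf x$. Statement (4) still holds, since its proof did not use that $\mathbf x$ is fixed. Let $\delta$ be the largest gain. By (1), it suffices to show that $\delta\le|M|\eta$.

Suppose that $\delta>|M|\eta$. We construct vertices $u_0,\dots,u_{|M|}$ with

$$g_{u_i}\ge\delta-i\eta\qquad\text{and}\qquad 0<d_{u_0}<d_{u_1}<\dots<d_{u_{|M|}} .$$

Apply (4) to a vertex $a$ of gain $\delta$. The resulting vertex $b$ also has gain $\delta$, and one of $d_a,d_b$ is positive. This gives $u_0$.

Now suppose that $u_i$ has been found, with $i<|M|$. Since $d_{u_i}>0$, it has a partner $v$, and $g_v\ge\delta-(i+1)\eta>0$. Applying (4) to $v$ gives a vertex $u_{i+1}$ with $g_{u_{i+1}}\ge g_v$ and $d_{u_{i+1}}>-d_v=d_{u_i}$.

So $\mathbf d$ is positive at $|M|+1$ distinct vertices. This is a contradiction, because $\mathbf d$ vanishes at unmatched vertices and is positive at no more than one end of each matched edge. □
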